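\documentclass[12pt,paper=a4,headings=normal,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ep}{\varepsilon}

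\begin{document}

\title{\Large The modulus of the stochastic heat equation:\\ reconstruction of the sign and a closed It\^o-Tanaka formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the solution $u$ of a stochastic heat equation with Lipschitz coefficients and non-degenerate multiplicative space-time white noise is determined by $|u|$, up to one global sign, on every space-time rectangle. The relative sign at two points is given by the parity of the number of components of the zero set which separate them. For the stationary linear equation we deduce an It\^o-Tanaka formula whose drift involves only $|u|$. Its reflection term is the drift of the Bessel SPDE of dimension one plus a local time term weighted by this parity. We also show that $|u|$ is not Markov and solves no equation whose reflection term is an $L^2$-limit of drifts which depend on the current profile and act only at contact. In particular, the equation suggested by Grothaus and Vo{\ss}hall fails if its gradient term is computed from $|u|$.
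\end{abstract}

\section{Introduction} \label{secintro}

Tanaka's formula identifies the modulus of a Brownian motion as the solution of a reflection problem. This modulus is a Markov process, and it carries no information on the signs of the excursions, which are independent fair coins. We study the corresponding questions for $v:=|u|$, where $u$ solves
\begin{align} \label{SHE}
\partial_t u=\tfrac12\,\partial_x^2u+b(u)+\sigma(u)\,\xi, \qquad u(t,0)=u(t,1)=0,
\end{align}
on $U:=(0,\infty)\times(0,1)$. Here $\xi$ is a space-time white noise, $b$ and $\sigma$ are Lipschitz continuous, and $\sigma>0$. The initial value $u_0$ is continuous, vanishes at $0$ and $1$, and is independent of $\xi$. By the \emph{stationary linear case} we mean that $b=0$, $\sigma=1$ and $u_0$ has the law $\mu$ of a Brownian bridge $\beta$ from $0$ to $0$.

For the linear equation, It\^o and Tanaka formulas in terms of the signed solution were obtained in \cite{GNT05} and \cite{Zam06}; see \cite{Bel20} for smooth functions of $u$ by means of regularity structures. Building on \cite{Zam05}, Grothaus and Vo{\ss}hall \cite{GV18} proved an integration by parts formula on the law of $|\beta|$. Their aim was an SPDE with reflection for $v$, and their formula led them to the heuristic equation
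\begin{align} \label{GV}
\partial_t v=\tfrac12\,\partial_x^2v+\tilde\xi-\big(:(\partial_xv)^2:-1\big)\,\partial_t l^0,
\end{align}
with a white noise $\tilde\xi$ and the local time $l^0$ of $v$ at zero. Their rigorous regularization differentiates the signed path, so it does not show that (\ref{GV}) is an equation for $v$ alone. Simplified versions of the last term are studied in \cite{GR26}. Elad Altman and Zambotti \cite{EZ20} showed that the diffusion associated with the gradient Dirichlet form of the law of $|\beta|$ solves the Bessel SPDE of dimension one,
\begin{align} \label{EZ}
\partial_t w=\tfrac12\,\partial_x^2w+\tilde\xi-\tfrac14\lim_{\eta\to0}\rho_\eta''(w),
\end{align}
and that its law differs from the law of $v$. Here $\rho_\eta:=\eta^{-1}\rho(\cdot/\eta)$ for a smooth, even, compactly supported probability density $\rho$. This leaves open which equation $v$ satisfies and how much of $u$ it retains. We answer both questions.

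A \emph{box} is a product of non-degenerate compact intervals with rational end points. A closed subset $S$ of a box $Q$ \emph{separates} two points if they lie in different components of $Q\setminus S$. For a continuous function on $Q$ and points $p,q\in Q$ at which it does not vanish, let
\[ n_Q(p,q):=\text{the number of components of its zero set in $Q$ which separate $p$ and $q$}. \]
The number is the same for $u$ and for $v$. Our main result is the following.

\begin{theorem} \label{thmsign}
Let $u$ solve (\ref{SHE}). Almost surely, for every box $Q\subset U$ and all $p,q\in Q$ with $v(p)v(q)\neq0$, the number $n_Q(p,q)$ is finite and
\begin{align} \label{parity}
u(p)\,u(q)=(-1)^{n_Q(p,q)}\,v(p)\,v(q).
\end{align}
Moreover, let $O\subset U$ be an open rectangle and let $F$ be a Borel function on $C(O)$ with $F(-f)=F(f)$. Then $F(u|_O)$ is almost surely equal to a Borel function of $v|_O$, which does not depend on $b$, $\sigma$ or $u_0$.
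\end{theorem}

In the stationary linear case the profile $v_t$ leaves infinitely many independent signs undetermined. By Theorem \ref{thmsign}, observing $v$ for an arbitrarily short time determines all of them up to a global flip. This allows us to close the It\^o-Tanaka formula. Let $\ell_s(dx):=\lim_{\eta\to0}(2\eta)^{-1}1_{\{v_s(x)<\eta\}}\,dx$ be the local time at zero of the profile $v_s$, so that $\ell_s(dx)\,ds$ is the space-time local time. Put $n_\ep(s,x):=n_Q((s,x-\ep),(s,x+\ep))$ for some box $Q\subset U$ containing both points. Its parity does not depend on $Q$ by (\ref{parity}). We write $(\cdot,\cdot)$ for the scalar product of $L^2(0,1)$.

\begin{theorem} \label{thmtanaka}
In the stationary linear case there is a cylindrical Wiener process $\tilde W$ such that, for all $h\in C_c^2(0,1)$ and $t\geq0$, almost surely
\begin{align} \label{tanaka}
(h,v_t)=(h,v_0)&+\frac12\int_0^t(h'',v_s)\,ds+\tilde W_t(h)-\frac14\lim_{\eta\to0}\int_0^t\big(h,\rho_\eta''(v_s)\big)\,ds\\
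&+\lim_{\ep\to0}\int_0^t\!\int_0^1h(x)\,(-1)^{n_\ep(s,x)}\,\frac{v_s(x-\ep)\,v_s(x+\ep)}{\ep^2}\,\ell_s(dx)\,ds. \notag
\end{align}
Both limits exist in $L^2(\PP)$. The last integrand is zero wherever $v_s(x-\ep)v_s(x+\ep)=0$.
\end{theorem}

The parity term cannot be dropped, and (\ref{tanaka}) cannot be replaced by (\ref{GV}).

\begin{theorem} \label{thmnogo}
In the stationary linear case $v$ is not a Markov process. Furthermore, let $0\leq h\in C_c^2(0,1)$, $h\neq0$, and let $B_n$, $n\in\mathbb N$, be Borel functions on $C[0,1]$ with $\E B_n(|\beta|)^2<\infty$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $B_n(w)=0$ whenever $w$ has no zero in $\supp h$;
\item[(b)] $B_n(w)=-\frac14(h,\rho''_{1/n}(w))$.
\end{itemize}
If $A_t:=\lim_{n}\int_0^tB_n(v_s)\,ds$ exists in $L^2(\PP)$ for all $t$, then
\[ M_t:=(h,v_t)-(h,v_0)-\frac12\int_0^t(h'',v_s)\,ds-A_t \]
is not a martingale for the natural filtration of $v$.
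\end{theorem}

\begin{remark}
Case (a) contains every square integrable regularization of the last term of (\ref{GV}) in which the factor in front of the local time is computed from $v_t$, for any mollifier and any counterterm. Thus $v$ solves neither (\ref{GV}), read in this way, nor (\ref{EZ}). If instead the signed solution is differentiated, one obtains the distribution constructed in \cite{GV18}, which gives the correct drift. The last two terms of (\ref{tanaka}) are a decomposition of it, see Proposition \ref{propdec}. We make no uniqueness claim for (\ref{tanaka}); compare Corollary \ref{corsing}.
\end{remark}

\begin{remark}
The closest earlier result to Theorem \ref{thmsign} known to us is due to Dalang and Mountford \cite{DM03}. They showed that the zero set and one sign determine all signs of additive Brownian motion. For the Brownian sheet they showed that the zero set and all but finitely many signs determine the remaining ones. In an appendix to their paper, Walsh recovers the sheet from its modulus and one sign. Corollary \ref{corsheet} strengthens these statements on the sheet.

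Our proof rests on the fact that only finitely many nodal domains are large. The main difficulty for (\ref{SHE}) is that, for non-constant $\sigma$, deterministic shifts of $u$ change its local variation and hence are not available. We replace them by random monotone perturbations which vanish exactly outside a prescribed time interval. The study of a continuous function through the separating components of its level sets goes back to Kronrod \cite{Kro50}.
\end{remark}

The remaining sections have the following content:
\begin{itemize}
\item Section \ref{secprelim} collects the standard facts which we use.
\item In Section \ref{secpert} we construct the perturbations of $u$.
\item Section \ref{sectame} is deterministic. It proves the parity formula for a class of tame functions, and a finiteness lemma which is used to verify tameness.
\item In Section \ref{secdec} we decompose the reflection term in the dual of $W^{1,2}(\mu)$.
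\item Section \ref{secproof} completes the proofs of the three theorems and gives two corollaries.
\end{itemize}

\section{Preliminaries} \label{secprelim}

Distances in $\R^N$ are taken in the maximum norm. Constants $C$ may change from line to line.

\subsection{The stochastic heat equation}

Let $W$ be the cylindrical Wiener process with $\partial_tW=\xi$, let $(\mathcal F_t)$ be the underlying filtration, and let $(G_t)$ be the Dirichlet heat semigroup generated by $\frac12\partial_x^2$. Equation (\ref{SHE}) has a pathwise unique mild solution, which is continuous and is locally $\frac15$-H\"older continuous on $U$. Existence and uniqueness also hold for predictable coefficients which are uniformly Lipschitz in the unknown and vanish at zero, see \cite{Wal86}. Consider in particular
\begin{align} \label{linear}
\partial_tY=\tfrac12\,\partial_x^2Y+KY\xi,\qquad Y(t,0)=Y(t,1)=0,
\end{align}
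with $K$ predictable, $|K|\leq\Lambda$ and $|Y_0|\leq1$. Then $Y_t=G_tY_0+N_t$, and for $z,z'\in[0,T]\times[0,1]$ and $p<\infty$
\begin{align} \label{moments}
\|Y(z)\|_{L^p}\leq C,\qquad \|N(z)-N(z')\|_{L^p}\leq C|z-z'|^{1/4},\qquad C=C(p,\Lambda,T).
\end{align}
The \emph{comparison principle} states that $Y_0\geq0$ implies $Y\geq0$; see \cite{Mue91}, \cite{Shi94} and, for Dirichlet boundary conditions, \cite{MN08}.

\subsection{The Gaussian gradient Dirichlet form}

In the stationary linear case $u$ is the reversible process associated with the Dirichlet form $\frac12\E(\nabla\Phi,\nabla\Psi)$ on $W^{1,2}(\mu)$, see \cite{DaPr06}. Here $\nabla$ is the $L^2(0,1)$-gradient, and functionals inside an expectation are evaluated at $\beta$ unless stated otherwise. Let $(P_t)$ be the semigroup, $\cL$ the generator, and $\|\cdot\|_{-1}$ the norm of $(W^{1,2}(\mu))'\supset L^2(\mu)$. For $\Phi\in D(\cL)$ we have
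\begin{align} \label{ito}
\Phi(u_t)=\Phi(u_0)+\int_0^t\cL\Phi(u_s)\,ds+\int_0^t(\nabla\Phi(u_s),dW_s).
\end{align}
As in \cite{KV86}, the spectral theorem gives
\begin{align} \label{KV}
\E\Big(\int_0^tB(u_s)\,ds\Big)^2\leq C_t\,\|B\|_{-1}^2\qquad\text{for }B\in L^2(\mu).
\end{align}
Given $\beta$ outside an interval $I$, the restriction $\beta|_I$ is Gaussian with a covariance operator of norm $|I|^2/\pi^2$. Hence, if $B\in L^2(\mu)$ has conditional mean zero given $\beta$ outside $I$, the Gaussian Poincar\'e inequality yields
\begin{align} \label{poincare}
|\E(B\Phi)|\leq|I|\,\|B\|_{L^2}\Big(\E\int_I(\nabla\Phi)^2\,dx\Big)^{1/2}\qquad\text{for }\Phi\in W^{1,2}(\mu).
\end{align}

We use two results of \cite{GV18}. Fix $h\in C_c^2(0,1)$. By \cite[Theorem 5.2]{GV18} and truncation, $H:=(h,|\cdot|)$ belongs to $W^{1,2}(\mu)$, and $\nabla H=h\sgn(\cdot)$. Define $\cR\in(W^{1,2}(\mu))'$ by
\begin{align} \label{defR}
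\cR(\Phi):=-\tfrac12\,\E(\nabla H,\nabla\Phi)-\tfrac12\,\E\big(\Phi\cdot(h'',|\beta|)\big).
\end{align}
Let $g_r$ be the centered Gaussian density of variance $r$, and put $\varsigma(x):=x(1-x)$. For $k\in C^\infty[0,1]$ let $q$ solve $-q''=k$, $q(0)=q(1)=0$, and put $\Phi_k:=\exp((k,\cdot)-\frac12(k,q))$. Then $\Phi_k\,d\mu$ is the law of $\beta+q$, and the $\Phi_k$ span a dense subspace of $W^{1,2}(\mu)$. Since $\varsigma'^2+4\varsigma=1$, the integration by parts formula \cite[Proposition 4.2]{GV18} can be written as
\begin{align} \label{IBP}
\cR(\Phi_k)=-\int_0^1h\,\Big((q'^2-1)\,g_\varsigma(q)+q'\varsigma'\,g_\varsigma'(q)+\tfrac14\varsigma'^2\,g_\varsigma''(q)\Big)\,dx.
\end{align}

\subsection{Topological facts}

The following holds in every box $Q$, see \cite[\S\S 47, 49, 57]{Kur68} and \cite[Chapter II]{Wil49}.
\begin{itemize}
\item[(P1)] If a closed set separates two points, then so does one of its components (Phragm\'en-Brouwer property).
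\item[(P2)] If $C$ is a component of a compact set $Z$, every neighborhood of $C$ contains a set $F$ with $C\subset F\subset Z$ which is open and closed in $Z$.
\item[(P3)] If $C\neq\emptyset$ is closed and connected and $V$ is a component of $Q\setminus C$, then $V\cup C$ is connected.
\end{itemize}

\section{Construction of monotone perturbations} \label{secpert}

In this section $u_0$ is deterministic and $J\subset(0,1)$ is a non-degenerate compact interval. Put $e(x):=\sin(\pi x)$. The first lemma is a version of the positivity argument of Mueller \cite{Mue91}.

\begin{lemma} \label{lempos}
There is $C=C(\Lambda,T,J)$ such that every solution of (\ref{linear}) with $Y_0=e$ satisfies
\[ \PP\Big(\min_{[0,T]\times J}Y\leq\delta\Big)\leq C\delta^2\qquad\text{for all }\delta>0. \]
\end{lemma}

\begin{proof}
Let $c:=\min_Je$ and $T_n:=\inf\{t\geq0\,|\,\min_JY_t\leq c\,8^{-n}\}$, so that $T_0=0$. On $\{T_n<\infty\}$ we have $Y_{T_n}\geq c\,8^{-n}1_J$. By comparison, $Y_{T_n+t}\geq c\,8^{-n}\tilde Y_t$, where $\tilde Y_t=G_t1_J+\tilde N_t$ solves the time-shifted equation with initial value $1_J$.

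For small $\tau>0$ we have $G_t1_J\geq\frac14$ on $J$ for all $t\leq\tau$. By (\ref{moments}) and Kolmogorov's criterion, $\E(\sup_{[0,\tau]\times[0,1]}|\tilde N|\,|\,\mathcal F_{T_n})\leq C\tau^{1/5}$. If this supremum is less than $\frac18$, then $T_{n+1}-T_n>\tau$. Choose $\tau$ so small that $\PP(T_{n+1}-T_n\leq\tau\,|\,\mathcal F_{T_n})\leq\frac1{128}$, and then $\lambda$ with $\exp(-\lambda\tau)\leq\frac1{128}$. Induction gives $\E\exp(-\lambda T_n)\leq64^{-n}$. Thus $\PP(T_n\leq T)\leq\exp(\lambda T)\,(8^{-n})^2$, which proves the claim.
\end{proof}

Let $I=[r,r']\subset(0,\infty)$ and $0\leq\psi\in C_c^\infty(r,r')$. For $a\in[0,1]$ let $y^a$ be the solution on $I\times[0,1]$, with Dirichlet boundary conditions, of
\begin{align} \label{defy}
\partial_ty^a=\tfrac12\,\partial_x^2y^a+\frac{\sigma(u+\psi y^a)-\sigma(u)}{\psi}\,\xi,\qquad y^a_r=a\,e.
\end{align}
Here $\psi=\psi(t)$, and the quotient is zero where $\psi=0$. The quotient is Lipschitz in $y^a$ with the Lipschitz constant $\Lambda$ of $\sigma$, and $y^0=0$.

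\begin{lemma} \label{lemy}
The field $y^a(t,x)$ has a version which is almost surely $\frac15$-H\"older continuous in $(a,t,x)$ and non-decreasing in $a$. Moreover, there is a random $\kappa>0$ with
\begin{align} \label{expand} y^{a'}-y^a\geq\kappa\,(a'-a)^2\quad\text{on }I\times J,\qquad\text{for all }0\leq a<a'\leq1. \end{align}
\end{lemma}

\begin{proof}
For $a<a'$ the field $(y^{a'}-y^a)/(a'-a)$ solves (\ref{linear}) from time $r$, with initial value $e$ and some predictable $K$ with $|K|\leq\Lambda$. Hence H\"older continuity follows from (\ref{moments}) and Kolmogorov's criterion, and monotonicity from the comparison principle.

By Lemma \ref{lempos}, the probability that $\min_{I\times J}(y^{a'}-y^a)\leq4^{-n}$ for some dyadic interval $[a,a']$ of length $2^{-n}$ is at most $C2^{-n}$. Each of these minima is almost surely positive. By the Borel-Cantelli lemma, (\ref{expand}) holds for all dyadic intervals with a random $\kappa>0$. Every interval contains a dyadic interval of at least a quarter of its length, so the general case follows with $\kappa/16$.
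\end{proof}

We apply this construction to disjoint intervals $I_1,\dots,I_m$ with functions $\psi_1,\dots,\psi_m$, and define
\begin{align} \label{defua} u^a:=u+\sum_{j=1}^m\psi_j\,y_j^{a_j}\qquad\text{for }a\in[0,1]^m. \end{align}
The parameter $a_j$ has no influence outside $I_j$, neither before nor afterwards.

\begin{proposition} \label{proptransfer}
Let $A$ be a Borel set of continuous functions. If almost surely $\{a\,|\,u^a\in A\}$ has Lebesgue measure zero, then $\PP(u\in A)=0$.
\end{proposition}

\begin{proof}
By (\ref{defy}) and the product rule, $u^a$ solves (\ref{SHE}) with $\xi$ replaced by $\xi+\theta^a$, where
\[ \theta^a:=\frac{\sum_j\psi_j'\,y_j^{a_j}+b(u)-b(u^a)}{\sigma(u^a)}. \]
This field is predictable and vanishes outside a fixed bounded time interval. Since $\sigma$ is continuous and positive, $\theta^a\to0$ uniformly as $a\to0$, almost surely.

Fix $\delta>0$, let $S$ be the first time $t$ with $\int_0^t\|\theta^a_s\|^2_{L^2}ds=\delta$, and put $\tilde\theta:=\theta^a1_{[0,S]}$. By Girsanov's theorem, $\xi+\tilde\theta$ is a white noise under a measure $\PP'$ equivalent to $\PP$. By Pinsker's inequality, the total variation distance of $\PP$ and $\PP'$ is at most $\sqrt\delta$. The solution driven by $\xi+\tilde\theta$ has under $\PP'$ the law of $u$, and by pathwise uniqueness it equals $u^a$ up to time $S$. Therefore
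\[ |\PP(u^a\in A)-\PP(u\in A)|\leq\sqrt\delta+\PP(S<\infty). \]
Letting $a\to0$ and then $\delta\to0$ shows $\PP(u^a\in A)\to\PP(u\in A)$. By Fubini's theorem $\PP(u^a\in A)=0$ for almost every $a$, and the claim follows.
\end{proof}

\section{A first step towards the reconstruction of the sign} \label{sectame}

In this section $Q\subset\R^N$ is a box, $N\geq2$, and $f\in C(Q)$ has the zero set $Z$. The components of $Q\setminus Z$ are called \emph{domains}. They are relatively open and path connected, and each is positive or negative according to the sign of $f$. For $p,q\in Q$ let
\[ c_{p,q}(f):=\sup\big\{\min_\gamma f\,\big|\,\gamma\text{ is a path from $p$ to $q$ in }Q\big\}. \]

\begin{definition}
The function $f$ is \emph{tame} on $Q$ if
\begin{itemize}
\item[(T1)] for every $d>0$ only finitely many domains have diameter larger than $d$, and
\item[(T2)] $c_{p,q}(f)\neq0$ and $c_{p,q}(-f)\neq0$ for all rational points $p,q\in Q$.
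\end{itemize}
\end{definition}

The map $c_{p,q}$ is continuous on $C(Q)$, and the condition that two given points lie in the same domain is open. Domains can be counted by means of rational points. Hence the tame functions form a Borel set, and so do the other sets defined below by counting domains.

\begin{proposition} \label{propparity}
If $f$ is tame on $Q$ and $p,q\in Q\setminus Z$, then $n_Q(p,q)$ is finite and
\[ \sgn\big(f(p)f(q)\big)=(-1)^{n_Q(p,q)}. \]
\end{proposition}

\begin{proof}
Let $C$ be a component of $Z$ which separates $p$ and $q$. Denote by $V_p(C)$ and $V_q(C)$ the components of $Q\setminus C$ containing $p$ and $q$. Put $r:=\frac12\dist(\{p,q\},Z)$ and $d:=\frac13\min\{r,l\}$, where $l$ is the shortest side length of $Q$.

\emph{Step 1. The set $V_q(C)$ contains a domain $D_q(C)$ of diameter at least $d$ whose closure meets $C$.} Let $0<\ep<r$ and $z\in C$. By (P2) there is a set $F\supset C$, open and closed in $Z$, within distance $\ep/2$ of $C$. Choose $0<\delta<\min\{\ep/2,\dist(F,Z\setminus F)\}$. The closed set $\{x\in Q\,|\,\dist(x,F)=\delta\}$ avoids $Z$ and separates $z$ and $q$. By (P1) one of its components $\Sigma$ separates $z$ and $q$.

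By (P3), $\Sigma$ meets $V_q(C)$, and hence lies in $V_q(C)$. So $\Sigma$ avoids the connected set $V_p(C)\cup C$, and therefore separates $p$ and $q$. If $\diam\Sigma<d$, then $\Sigma$ lies in a closed cube of side $2d<l$ which contains neither $p$ nor $q$. The complement of such a cube in $Q$ is connected, because $N\geq2$. This is a contradiction.

Thus the domain containing $\Sigma$ lies in $V_q(C)$, has diameter at least $d$, and comes within $\ep$ of $C$. By (T1) one and the same domain occurs for arbitrarily small $\ep$. We call it $D_q(C)$, and define $D_p(C)$ in the same way.

\emph{Step 2. The domains $D_p(C)$ and $D_q(C)$ have opposite signs.} Suppose that both are positive, and choose rational points $p'\in D_p(C)$ and $q'\in D_q(C)$. The domains are distinct, so $c_{p',q'}(f)\leq0$. For every $\ep>0$ the connected set $D_p(C)\cup C\cup D_q(C)$ lies in one component of $\{f>-\ep\}$, and this component is path connected. So $c_{p',q'}(f)=0$, contrary to (T2). The negative case is the same.

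\emph{Step 3. Finiteness.} By (T1) it suffices to show that $C\mapsto D_q(C)$ is injective. Suppose that $C\neq C'$ both separate $p$ and $q$, and that $D_q(C)=D_q(C')=:D$. The set $D\cup C'$ is connected and avoids $C$, so $C'\subset V_q(C)$. Likewise $C\subset V_q(C')$. But $V_p(C)\cup C$ is connected, contains $p$ and avoids $C'$. Hence $C\subset V_p(C')$, a contradiction.

\emph{Step 4. Induction on $n_Q(p,q)$.} If $n_Q(p,q)=0$, then $p$ and $q$ lie in the same domain by (P1). Otherwise choose a separating component $C$ and points $p'\in D_p(C)$, $q'\in D_q(C)$. The component $C$ separates neither $p,p'$ nor $q',q$. Let $C'$ be any other component of $Z$.

If $C'$ avoids $V_p(C)$, it avoids the connected set $V_p(C)\cup C\cup D_q(C)$, which contains $p$, $p'$ and $q'$. Then $C'$ does not separate $p,p'$, and it separates $p,q$ if and only if it separates $q',q$. Otherwise $C'\subset V_p(C)$, so $C'$ avoids $V_q(C)$ and the symmetric statement holds. Consequently,
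\[ n_Q(p,q)=n_Q(p,p')+1+n_Q(q',q). \]
The claim follows from Step 2 and the induction hypothesis.
\end{proof}

The next lemma is the key to (T1). Among infinitely many long domains there are some on which $|f|$ is uniformly small. Such a domain requires a fine tuning of one parameter in each slab that it crosses, and we may use as many slabs as we like.

\begin{lemma} \label{lemthin}
Let $\gamma\in(0,1]$, let $k>2N/\gamma$ be an integer, and put $m:=2k+1$. Let $I_1<\dots<I_m$ be disjoint compact subintervals of $(s,s')$, and let $t_j\in I_j$. Let $f\in C(Q)$, and let $[0,1]\ni a\mapsto\varphi_j^a\in C(Q)$ be continuous maps such that
\begin{itemize}
\item[(i)] $f$ and all $\varphi_j^a$ are $\gamma$-H\"older continuous with a common constant;
\item[(ii)] $\varphi_j^a(x)=0$ if $x_1\notin I_j$;
\item[(iii)] there is $\kappa>0$ such that, for $a<a'$, we have $\varphi_j^{a'}\geq\varphi_j^a$ on $Q$ and $\varphi_j^{a'}-\varphi_j^a\geq\kappa(a'-a)^2$ on $Q\cap\{x_1=t_j\}$.
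\end{itemize}
Then, for almost every $a\in[0,1]^m$, only finitely many domains of $f_a:=f+\sum_j\varphi_j^{a_j}$ meet both $\{x_1=s\}$ and $\{x_1=s'\}$.
\end{lemma}

\begin{proof}
We call such domains \emph{crossing}. Replacing $f$ by $-f$ and $\varphi_j^a$ by $-\varphi_j^{1-a}$, we see that it suffices to consider positive domains. The \emph{height} of a positive domain $D$ is $\sup_Df_a$.

By (i), a domain of height larger than $\eta/2$ contains the intersection of $Q$ with a ball of radius $c\eta^{1/\gamma}$ centered in $Q$, where $c$ does not depend on $a$. Hence for $0<\eta\leq1$ there is a set $G_\eta\subset Q$, independent of $a$ and with at most $C\eta^{-N/\gamma}$ points, which meets every such domain.

Fix $z\in Q$. Let $E(z,\eta)$ be the set of $a$ for which $z$ lies in a positive crossing domain of height at most $\eta$. We claim that its Lebesgue measure satisfies
\begin{align} \label{thin} |E(z,\eta)|\leq(\eta/\kappa)^{k/2}. \end{align}
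At least $k$ of the intervals lie on the same side of $z_1$. By symmetry we may assume that $I_j$ lies to the right of $z_1$ for all $j>m-k$. For these $j$ define
\[ M_j(a):=\sup\big\{f_a(x)\,\big|\,x_1=t_j,\ x\text{ is joined to $z$ by a path in }Q\cap\{x_1\leq t_j\}\cap\{f_a>0\}\big\}, \]
with $\sup\emptyset:=0$. The function $M_j$ is lower semicontinuous, and by (ii) it depends only on $a_1,\dots,a_j$.

If $a\in E(z,\eta)$, then $0<M_j(a)\leq\eta$ for all $j>m-k$. Indeed, a path in the domain of $z$ from $z$ to $\{x_1=s'\}$ can be stopped when it first reaches $\{x_1=t_j\}$, and all points in the supremum belong to this domain.

Suppose that $M_j(a)>0$, and increase $a_j$ by $\delta$. By (iii) every admissible path remains admissible, and the value at its end point grows by at least $\kappa\delta^2$. Hence, for fixed $a_1,\dots,a_{j-1}$, the set $\{a_j\,|\,0<M_j\leq\eta\}$ has diameter at most $(\eta/\kappa)^{1/2}$. Integration over $a_m,a_{m-1},\dots,a_1$, in this order, gives (\ref{thin}).

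Thus the set of $a$ for which some positive crossing domain has height in $(\eta/2,\eta]$ has measure at most $C\eta^{k/2-N/\gamma}$. This is summable along $\eta=2^{-n}$. By the Borel-Cantelli lemma, for almost every $a$ the heights of all positive crossing domains are bounded below by some $\eta\in(0,1]$. Each of these domains then contains a point of the finite set $G_\eta$.
\end{proof}

\section{Decomposition of the reflection term} \label{secdec}

Fix $h\in C_c^2(0,1)$, and let $\ell(dx)$ be the local time of $\beta$ at zero, normalized as in Section \ref{secintro}. For $\eta>0$ and small $\ep>0$ put
\[ \Delta_\eta:=\big(h,\rho_\eta''(\beta)\big),\qquad\Pi_\ep:=\int_0^1h(x)\,\frac{\beta_{x-\ep}\,\beta_{x+\ep}}{\ep^2}\,\ell(dx). \]

\begin{proposition} \label{propdec}
The limits $\Delta:=\lim_{\eta\to0}\Delta_\eta$ and $\Pi:=\lim_{\ep\to0}\Pi_\ep$ exist in the norm $\|\cdot\|_{-1}$, and
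\[ \cR=-\tfrac14\Delta+\Pi. \]
\end{proposition}

The proof compares successive scales by means of (\ref{poincare}), in the manner of the second order Boltzmann-Gibbs principle of \cite{GJ14}.

\begin{proof}
Throughout, $x\in\supp h$ and $\ep$ is small. Put
\[ m_\ep:=\frac{\beta_{x+\ep}+\beta_{x-\ep}}2,\qquad d_\ep:=\frac{\beta_{x+\ep}-\beta_{x-\ep}}{2\ep}. \]
Then $\beta_{x-\ep}\beta_{x+\ep}=m_\ep^2-\ep^2d_\ep^2$, and
\begin{align} \label{cov}
\operatorname{Var}m_\ep=\varsigma(x)-\frac\ep2,\qquad\operatorname{Var}d_\ep=\frac1{2\ep}-1,\qquad\operatorname{Cov}(m_\ep,d_\ep)=\frac{\varsigma'(x)}2.
\end{align}
For $a\in\R$ define
\[ D_\ep^a(x):=g''_{\ep/2}(m_\ep-a),\qquad\Theta_\ep(x):=\frac{\beta_{x-\ep}\,\beta_{x+\ep}}{\ep^2}\,g_{\ep/2}(m_\ep). \]
We write $D_\ep^a(h)$ and $\Theta_\ep(h)$ for their integrals against $h$.

\emph{Step 1. Convergence of $D_\ep^a(h)$ and $\Theta_\ep(h)$.} Let $\mathcal O_\ep$ be the $\sigma$-algebra generated by $\beta$ outside $(x-\ep,x+\ep)$. Given $\mathcal O_\ep$, the variable $\beta_x$ has the density $a\mapsto g_{\ep/2}(m_\ep-a)$. For $\ep\leq\ep'$ the tower property for these densities, differentiated twice in $a$, gives
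\[ \E(D_\ep^a(x)\,|\,\mathcal O_{\ep'})=D_{\ep'}^a(x). \]
Given $\mathcal O_{\ep'}$ and $\beta_x=0$, the paths on $[x-\ep',x]$ and $[x,x+\ep']$ are independent bridges. So $\beta_{x\pm\ep}$ are conditionally independent with means $(\ep/\ep')\beta_{x\pm\ep'}$, and Bayes' formula gives
\[ \E(\Theta_\ep(x)\,|\,\mathcal O_{\ep'})=\ep^{-2}g_{\ep'/2}(m_{\ep'})\,\E(\beta_{x-\ep}\beta_{x+\ep}\,|\,\mathcal O_{\ep'},\beta_x=0)=\Theta_{\ep'}(x). \]
By (\ref{cov}), $m_\ep$ has a uniformly bounded density. Given $m_\ep$, the variable $d_\ep$ is Gaussian with mean $O(|m_\ep|)$ and variance at most $1/(2\ep)$. Scaling therefore yields
\begin{align} \label{L2} \E D_\ep^a(x)^2+\E\Theta_\ep(x)^2\leq C\ep^{-5/2},\quad\text{uniformly in $a$ and $x$}. \end{align}
For $\ep\leq\ep'\leq2\ep$, (\ref{poincare}) and the Cauchy-Schwarz inequality give
\begin{align*}
\big|\E\big((\Theta_\ep(h)-\Theta_{\ep'}(h))\Phi\big)\big|&\leq C\ep^{-1/4}\int_0^1|h(x)|\Big(\E\int_{x-2\ep}^{x+2\ep}(\nabla\Phi)^2\Big)^{1/2}dx\\
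&\leq C\ep^{1/4}\|\Phi\|_{W^{1,2}(\mu)},
\end{align*}
and the same bound holds for $D^a$. We sum over dyadic scales. It follows that $\Theta_\ep(h)$ converges in $\|\cdot\|_{-1}$ to some $\Pi$, and $D_\ep^a(h)$ converges to some $D^a$, uniformly in $a$. In particular $a\mapsto D^a$ is continuous.

\emph{Step 2. Convergence of $\Delta_\eta$.} We have
\[ \int\rho_\eta(a)\,D_\ep^a(h)\,da=\int_0^1h(x)\,(\rho_\eta''*g_{\ep/2})(m_\ep)\,dx, \]
and the right hand side tends to $\Delta_\eta$ in $L^2(\mu)$ as $\ep\to0$. Hence $\Delta_\eta=\int\rho_\eta(a)D^a\,da$, which converges to $\Delta:=D^0$ as $\eta\to0$.

\emph{Step 3. Convergence of $\Pi_\ep$.} Cover $\supp h$ by at most $C/\ep$ consecutive intervals $J$ of length $\ep$, each meeting $\supp h$. Let $I_J$ be the $\ep$-neighborhood of $J$. Then $\Pi_\ep-\Theta_\ep(h)=\sum_JY_J$ with
\[ Y_J:=\int_Jh(x)\,\frac{\beta_{x-\ep}\,\beta_{x+\ep}}{\ep^2}\,\big(\ell(dx)-g_{\ep/2}(m_\ep)\,dx\big). \]
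The usual formula $\E\int F(x,\beta)\,\ell(dx)=\int g_{\varsigma(x)}(0)\,\E(F(x,\beta)\,|\,\beta_x=0)\,dx$ shows that $Y_J$ has conditional mean zero given $\beta$ outside $I_J$.

At a zero $x\in J$, both $|\beta_{x\pm\ep}|$ are bounded by the oscillation $\omega_J$ of $\beta$ on $I_J$, and $\E\omega_J^8\leq C\ep^4$. Kac's moment formula gives
\[ \E\ell(J)^4\leq C\int_{x_1<\dots<x_4\text{ in }J}\ \prod_{i=1}^3(x_{i+1}-x_i)^{-1/2}\,dx\leq C\ep^{5/2}. \]
Together with (\ref{L2}) we obtain $\E Y_J^2\leq C\ep^{-4}\ep^2\ep^{5/4}+C\ep^2\ep^{-5/2}\leq C\ep^{-3/4}$. The intervals $I_J$ have bounded overlap, so (\ref{poincare}) and the Cauchy-Schwarz inequality imply
\[ \|\Pi_\ep-\Theta_\ep(h)\|_{-1}\leq C\,\ep\cdot\ep^{-3/8}\cdot\ep^{-1/2}=C\ep^{1/8}. \]
Thus $\Pi_\ep\to\Pi$.

\emph{Step 4. Identification.} Since $g''_{\ep/2}(m)=(4m^2/\ep^2-2/\ep)\,g_{\ep/2}(m)$, we have
\[ -\tfrac14D_\ep^0(x)+\Theta_\ep(x)=-\Big(d_\ep^2-\frac1{2\ep}\Big)\,g_{\ep/2}(m_\ep). \]
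Under $\Phi_k\,d\mu$ the pair $(m_\ep,d_\ep)$ is Gaussian with the covariances (\ref{cov}). Its mean $(\bar m,\bar d)$ tends to $(q(x),q'(x))$ uniformly in $x$. Gaussian integration by parts gives
\[ \E\Big(\Phi_k\cdot\Big(d_\ep^2-\frac1{2\ep}\Big)g_{\ep/2}(m_\ep)\Big)=(\bar d^{\,2}-1)\,g_\varsigma(\bar m)+\bar d\,\varsigma'\,g_\varsigma'(\bar m)+\tfrac14\varsigma'^2\,g_\varsigma''(\bar m). \]
We integrate against $h$ and let $\ep\to0$. By (\ref{IBP}), $-\frac14\Delta+\Pi$ and $\cR$ agree on all $\Phi_k$, and hence on $W^{1,2}(\mu)$.
\end{proof}

\section{Proof of the main results} \label{secproof}

\begin{proof}[Proof of Theorem \ref{thmsign}]
By conditioning we may assume that $u_0$ is deterministic. There are countably many boxes. In view of Proposition \ref{propparity}, it suffices for (\ref{parity}) to show that $u$ is almost surely tame on a fixed box $Q=[t_0,t_0']\times J\subset U$.

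\emph{Step 1. Condition (T2).} We use (\ref{defua}) with $m=1$ and $\psi=1$ on $[t_0,t_0']$. By (\ref{expand}), the maps $a\mapsto c_{p,q}(\pm u^a|_Q)$ are strictly monotone, so each has at most one zero. Proposition \ref{proptransfer} gives (T2) almost surely.

\emph{Step 2. Domains which extend in time.} For rational $t_0\leq s<s'\leq t_0'$ choose $I_j$ and interior points $t_j\in I_j$ as in Lemma \ref{lemthin}, with $N=2$ and $\gamma=\frac15$. Choose $\psi_j$ with $\psi_j(t_j)=1$. By Lemma \ref{lemy}, $f:=u|_Q$ and $\varphi_j^a:=\psi_jy_j^a|_Q$ almost surely satisfy (i)--(iii). By Proposition \ref{proptransfer}, almost surely only finitely many domains of $u|_Q$ meet both $\{t=s\}$ and $\{t=s'\}$. Consequently, for each $\delta>0$ only finitely many domains extend over a time interval longer than $\delta$.

\emph{Step 3. Almost surely there is no $t>0$ such that $u_t$ vanishes on an interval.} Fix a rational open interval $J'\subset(0,1)$ and $R\in\mathbb N$. Let $S$ be the first time at which $\|u_t\|_\infty\geq R$, and let $0<\lambda_1\leq\sigma^2\leq\lambda_2$ on $[-R,R]$. Choose $n>2\lambda_2/\lambda_1$ and orthonormal functions $\chi_1,\dots,\chi_n\in C_c^\infty(J')$. Before $S$, the process $X_t:=((\chi_i,u_t))_{i\leq n}$ is a bounded It\^o process with bounded drift, and its diffusion matrix has eigenvalues in $[\lambda_1,\lambda_2]$. As long as $X\neq0$, the drift of $-\log\|X\|$, with the Euclidean norm, is at most
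\[ \frac C{\|X\|}-\frac{n\lambda_1/2-\lambda_2}{\|X\|^2}\leq C'. \]
Start at a rational time at which $X\neq0$. From then on, $-\log\|X_t\|-C't$ is a local supermartingale which is bounded below on bounded time intervals. So $X$ does not reach $0$ before $S$. Since its bracket is strictly increasing, $X$ does not vanish on any time interval, and such rational times accumulate at $0$. Hence $X_t\neq0$ for all $0<t<S$. The claim follows as $R$ and $J'$ vary.

\emph{Step 4. Condition (T1).} Suppose that infinitely many distinct domains $D_n$ have diameter larger than $d$. Along a subsequence their closures converge in the Hausdorff metric to a connected compact set of diameter at least $d$. By Step 2 the time coordinate is constant on this set, so it is a spatial segment. If $u(p)\neq0$ at one of its points, then a relative neighborhood of $p$ lies in a single domain and meets infinitely many $D_n$, which is impossible. So $u$ vanishes on the segment, contrary to Step 3. This proves (\ref{parity}).

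\emph{Step 5. Measurability.} Let $\mathcal T\subset C(O)$ be the Borel set of functions which are tame on all boxes in $O$. Any two points of $O$ lie in such a box. By Proposition \ref{propparity}, two functions in $\mathcal T$ with the same modulus agree up to a global sign. So $F|_{\mathcal T}$ is constant on the fibers of the continuous map $f\mapsto|f|$. By Lusin's separation theorem \cite[Theorem 14.7]{Kec95}, $F(f)$ is a Borel function of $|f|$ on $\mathcal T$. Finally, $u|_O\in\mathcal T$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtanaka}]
By L\'evy's characterization, $\tilde W:=\int_0^\cdot\sgn(u_s)\,dW_s$ is a cylindrical Wiener process. Since $\rho$ is even, $\Delta_\eta(u_s)=(h,\rho_\eta''(v_s))$. By (\ref{parity}), the inner integral in the last term of (\ref{tanaka}) is $\Pi_\ep(u_s)$. Hence both limits exist by Proposition \ref{propdec} and (\ref{KV}).

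Put $B_\ep:=-\frac14\Delta_\ep+\Pi_\ep$ and
\[ H_\ep:=(1-\cL)^{-1}\big(H-\tfrac12(h'',|\cdot|)-B_\ep\big)\in D(\cL). \]
The operator $1-\cL$ is an isomorphism from $W^{1,2}(\mu)$ onto its dual. By (\ref{defR}) we have $(1-\cL)(H_\ep-H)=\cR-B_\ep$, which tends to zero by Proposition \ref{propdec}. So $H_\ep\to H$ in $W^{1,2}(\mu)$. Formula (\ref{ito}) for $H_\ep$ reads
\[ H_\ep(u_t)=H_\ep(u_0)+\int_0^t\Big((H_\ep-H)(u_s)+\tfrac12(h'',v_s)+B_\ep(u_s)\Big)\,ds+\int_0^t(\nabla H_\ep(u_s),dW_s). \]
By stationarity all terms converge in $L^2(\PP)$, and the stochastic integral tends to $\tilde W_t(h)$. This gives (\ref{tanaka}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnogo}]
By Theorem \ref{thmsign} and continuity, $Y:=u_1(\frac13)u_1(\frac23)$ is almost surely a function of $(v_s)_{s\leq1}$ and also a function of $(v_s)_{s\geq1}$. If $v$ were Markov, $Y$ would be a function of $v_1$. But reflecting a Brownian bridge after its first zero in $[\frac13,1]$ preserves its law and its modulus, and changes $Y$ with positive probability. So $v$ is not Markov.

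For the second claim choose non-negative, non-zero $k_1,k_2\in C_c^\infty(0,1)$, supported to the left and to the right of $\supp h$ respectively. Put $\Phi:=(k_1,\cdot)(k_2,\cdot)\in D(\cL)$ and $\Psi:=\phi(-\cL)\Phi\in L^2(\mu)$, where $\phi(\lambda):=\lambda/(1-\exp(-\lambda))$ and $\phi(0):=1$. The spectral theorem gives
\[ \int_0^1P_s\Psi\,ds=\Phi,\qquad P_1\Psi-\Psi=\cL\Phi. \]
The function $\Psi$ is even, since $\Phi$ is even and $P_t$ commutes with $w\mapsto-w$. By Theorem \ref{thmsign}, $\Psi(u_1)$ is a function of $(v_s)_{s\leq1}$. If $M$ were a martingale, symmetry of $(P_t)$ and (\ref{defR}) would give
\begin{align} \label{test} 0=\E\big(\Psi(u_1)(M_2-M_1)\big)=\cR(\Phi)-\lim_{n\to\infty}\E\big(\Phi\cdot B_n(|\beta|)\big). \end{align}

We compute both terms. Let $c_1:=\int yk_1(y)\,dy$ and $c_2:=\int(1-y)k_2(y)\,dy$. For $x\in\supp h$, the two factors of $\Phi$ are independent given $\beta_x$, with means $c_1\beta_x/x$ and $c_2\beta_x/(1-x)$. Hence
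\begin{align} \label{cond} \E(\Phi\,|\,\beta_x)=c_1c_2\,\beta_x^2/\varsigma(x). \end{align}
Put $\vartheta:=c_1c_2(2\pi)^{-1/2}\int_0^1h\,\varsigma^{-3/2}dx>0$. The gradients of $H$ and $\Phi$ have disjoint supports. Moreover, $\E|\beta_x|^3=2\sqrt{2/\pi}\,\varsigma^{3/2}$ and $(\varsigma^{1/2})''=-\frac14\varsigma^{-3/2}$. Therefore (\ref{defR}) and (\ref{cond}) yield
\[ \cR(\Phi)=-c_1c_2\sqrt{2/\pi}\int_0^1h''\,\varsigma^{1/2}\,dx=\frac\vartheta2. \]

In case (a), reflect $\beta$ after its first zero in $\supp h$, if there is one. This preserves $\mu$ and $|\beta|$, and it changes the sign of $\Phi$ wherever $B_n(|\beta|)\neq0$. So the limit in (\ref{test}) is $0$. In case (b), by (\ref{cond}) the limit equals
\[ -\frac{c_1c_2}4\int_0^1\frac h\varsigma\,\frac{d^2}{dy^2}\big(y^2g_\varsigma(y)\big)\Big|_{y=0}\,dx=-\frac\vartheta2. \]
In both cases (\ref{test}) fails.
\end{proof}

We conclude with two further consequences of the argument.

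\begin{corollary} \label{corsing}
Let $u$ and $\bar u$ solve (\ref{SHE}) with deterministic initial values $u_0\neq\pm\bar u_0$. Then the laws of $|u|$ and $|\bar u|$ on $[0,T]\times[0,1]$ are mutually singular for every $T>0$, even if $|u_0|=|\bar u_0|$.
\end{corollary}

\begin{proof}
There are $x,y\in(0,1)$ with $u_0(x)u_0(y)\neq\bar u_0(x)\bar u_0(y)$. Apply Theorem \ref{thmsign} with $O=(0,T)\times(0,1)$ to the even functional $F(f):=\limsup_nf(\frac1n,x)f(\frac1n,y)$.
\end{proof}

\begin{corollary} \label{corsheet}
Formula (\ref{parity}) also holds for the Brownian sheet on $(0,\infty)^N$, for every $N\geq2$. In particular, its zero set and its sign at one fixed point determine all of its signs.
\end{corollary}

\begin{proof}
The sheet is locally $\frac13$-H\"older continuous, and its Cameron-Martin space contains $C_c^\infty((0,\infty)^N)$. So on a box its law is equivalent to the law of each of its shifts by a smooth function. Constant shifts and Fubini's theorem give (T2). Lemma \ref{lemthin} with $\varphi_j^a(x):=a\,\psi_j(x_i)$, applied in each coordinate direction $i$, gives (T1) in the same way. The claim follows from Proposition \ref{propparity}.
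\end{proof}

\end{document}
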